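# Every stable combinatorial model category is dual to pro-spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christensen and Isaksen proved that pro-spectra, with cohomotopy isomorphisms as weak equivalences, are Quillen equivalent to the opposite of spectra. We show that the opposite of *every* stable combinatorial model category is Quillen equivalent to a model structure on this same category of pro-spectra. In the compactly generated case it suffices to replace cohomotopy by the cohomology theory represented by a suitable pro-spectrum, and we determine exactly when this suffices. The main step is an embedding theorem, which also shows that every ring spectrum is the endomorphism ring of a pro-spectrum.

## 1. Introduction

Let pro-Sp be the category of pro-objects in symmetric spectra. It has a proper simplicial *strict* model structure [I]. A pro-spectrum $E$ defines a cohomology theory $E^n(X)=[X,\Sigma^nE]$ on the strict homotopy category. Write $\text{pro-Sp}_E$ for the model structure with the strict cofibrations and with the $E^*$-isomorphisms as weak equivalences; see [CI, Theorem 4.4 and the remarks after it], or §7 below. As in [CI], factorizations need not be functorial. The underlying ∞-category of a model category $\mathcal M$ is denoted $\mathcal M_\infty$.

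### Previous results

The main theorem of Christensen and Isaksen [CI, Corollary 8.6] says that $\text{pro-Sp}_{\mathbb S}$ is Quillen equivalent to the opposite of spectra. They also observe that, for a *spectrum* $E$, their proof gives a duality with $\mathrm{End}(E)$-modules.

Biedermann and Chorny [BC] gave a model for the opposite of spectra using small functors. Chorny [Ch] identified the opposite of strict pro-spectra with small spectral homotopy functors. Barnea, Harpaz and Horel [BHH] proved that the strict structure presents the ∞-category $\mathrm{Pro}(\mathrm{Sp})$. Together with Morita theory [SS], this shows that localizing at a set $K$ of spectra gives the opposite of $\mathrm{Ind}(\mathrm{thick}(K)^{op})$.

To my knowledge this is the most general known form of the duality, and it is restrictive. It does not even cover the derived category of $\mathbb F_p$. That would require a spectrum $W$ with $\mathrm{End}(W)\simeq H\mathbb F_p$. Such a $W$ is a nonzero $H\mathbb F_p$-module, so it has a shift of $H\mathbb F_p$ as a summand, and the Bockstein gives $\pi_{-1}\mathrm{End}(W)\ne0$.

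### New results

**Theorem A.** *Let $\mathcal M$ be a stable combinatorial model category.*

1. *If $\mathrm{Ho}(\mathcal M)$ is compactly generated, or more generally if $\mathcal M_\infty$ is dualizable, there is a pro-spectrum $E$ such that $\text{pro-Sp}_E$ is Quillen equivalent to $\mathcal M^{op}$.*
2. *In general, such an $E$ exists if and only if $\mathcal M_\infty$ admits a fully faithful colimit-preserving functor to a compactly generated stable ∞-category. This condition fails for some $\mathcal M$.*
3. *For every $\mathcal M$, some $\text{pro-Sp}_E$ has a proper simplicial right Bousfield localization that is Quillen equivalent to $\mathcal M^{op}$.*

*As in [CI], each equivalence can be taken to be a zigzag of two Quillen pairs.*

Part (1) covers modules over any ring or ring spectrum, equivariant spectra, motivic spectra over a field, and sheaves of spectra on a locally compact Hausdorff space. The substance of Theorem A is the following result.

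**Theorem B.** *Every compactly generated stable ∞-category admits a fully faithful colimit-preserving functor to $\mathrm{Pro}(\mathrm{Sp})^{op}$.*

**Corollary C.** *Every small stable ∞-category admits a fully faithful exact functor to $\mathrm{Pro}(\mathrm{Sp})$. Every $\mathbb E_1$-ring spectrum is the endomorphism ring of a pro-spectrum.*

For the corollary, apply Theorem B to $\mathrm{Ind}(\mathcal B^{op})$, where $\mathcal B$ is the given category or the category of perfect modules. No additional set-theoretic hypotheses are used.

### Method

Corollary C is a homotopical relative of Corner's theorem on endomorphism rings of abelian groups [Co], and of Przeździecki's embedding of graphs in abelian groups [P]. Those theorems control Hom groups. Here we must control whole mapping spectra, including maps into arbitrary colimits.

We borrow a classical idea from abelian group theory [Fu]: one makes a group rigid by making different elements divisible by different primes. In §3 we construct a supply of pro-spectra that behave like $\mathbb Z[1/p]$. The idea of killing higher limits by increasing cardinalities is familiar from the cohomology of uncountable locally finite groups; see [KT].

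In §4 we show that natural operations are scalars, using the Erdős–Hajnal free set theorem. In §5 we use the "primes" to encode a coherent diagram in one object. In §6 we iterate this, so that each stage destroys the unwanted maps of the previous one. Section 7 deduces Theorem A.

## 2. Preliminaries

Until §7 we work with ∞-categories, and $\hom$ denotes the mapping spectrum. Put
$$\mathcal F=\mathrm{Pro}(\mathrm{Sp})^{op}=\mathrm{Ind}(\mathrm{Sp}^{op}).$$
This is the union of the compactly generated categories $\mathrm{Ind}(\mathcal B^{op})$, for small stable $\mathcal B\subset\mathrm{Sp}$, along fully faithful colimit-preserving functors. The embedding $h:\mathrm{Sp}^{op}\to\mathcal F$ is exact and has compact values.

The smash product extends to a symmetric monoidal product $\otimes$ on $\mathcal F$ that preserves colimits in each variable. Like every cocomplete stable category, $\mathcal F$ is also tensored over spectra. We write this second operation as $N\odot Y$; it preserves colimits in $Y$.

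For a spectrum $W$ and a set $\Omega$, write
$$W[\Omega]=\textstyle\bigoplus_\Omega W,\qquad \langle\Omega\rangle=h(\mathbb S[\Omega]),\qquad \mathbf 1=\langle *\rangle .$$
Thus $\langle\Omega\rangle$ is contravariant in $\Omega$, and $\langle\Omega\rangle\otimes\langle\Omega'\rangle=\langle\Omega\times\Omega'\rangle$.

Each $N\in\mathcal F$ gives an exact functor $N(W)=\hom(hW,N)$ on spectra. We have $(hX)(W)=\hom(X,W)$, and colimits in $\mathcal F$ are computed pointwise. Hence
$$(N\odot Y)(W)=N(W)\otimes Y,\qquad (N\otimes\langle\Omega\rangle)(W)=N\big(\textstyle\prod_\Omega W\big).\tag{2.1}$$
Call $N$ *$\nu$-accessible* if $N(-)$ preserves $\nu$-filtered colimits. Such objects are closed under colimits.

For an infinite cardinal $\mu$, let $\mathcal K_\mu\subset \mathrm{Sp}$ be the full subcategory of the $\mathbb S[\Omega]$ with $|\Omega|\le\mu$. Let $\mathcal F_\mu\subset\mathcal F$ be the localizing subcategory generated by $h\mathcal K_\mu$. Its objects are $\nu$-accessible for every regular $\nu>\mu$.

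We use the following standard facts.

**(F1) Ends.** The end $\int_JM$ of $M:J^{op}\times J\to\mathrm{Sp}$ is the limit of $M(j,j')$ over the twisted arrows $j\to j'$. Ends and limits turn directed unions of index categories into limits. If $y\in\pi_*\int_JM$ and $\phi:F\to G$ is a transformation of functors $I\to J$, then $\phi_*F^*y=\phi^*G^*y$ in $\pi_*\int_IM(F-,G-)$.

**(F2) Skeleta.** The mapping spectrum $\hom_J(F,G)$ between diagrams is $\int_J\hom(F-,G-)$. The fibre of $\hom_{\mathrm{sk}_rJ}(F,G)\to\hom_{\mathrm{sk}_{r-1}J}(F,G)$ is naturally $\prod\Sigma^{-r}\hom(Fj_0,Gj_r)$, indexed by the nondegenerate $r$-simplices $j_0\to\dots\to j_r$.

**(F3) Subdivision.** Every simplicial set is a localization of a poset, and the last vertex map $\mathrm{Sd}\,J\to J$ is a localization [Ker, 6.3.7.1–2]. Restriction along a localization is fully faithful and does not change colimits. We identify a simplicial complex $\Gamma$ with its poset of nonempty faces. If $\Gamma$ is the complex of finite chains in a poset $Q$, it follows that $\min:\Gamma^{op}\to Q$ is a localization. So every small ∞-category is a localization of some $\Gamma^{op}$.

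**(F4) Additive generators.** Let a presentable stable $\mathcal C$ be generated by a small full subcategory $\mathcal P$ of compact objects, closed under finite sums and with connective mapping spectra. Then $\mathcal C$ is the category of additive functors $\mathcal P^{op}\to\mathrm{Sp}$. Colimit-preserving functors from $\mathcal C$ to a presentable stable category are equivalent, by restriction, to additive functors on $\mathcal P$. Let $\mathcal C_{\ge0}$ be the closure of $\mathcal P$ under colimits. Each $\Psi\in\mathcal C_{\ge0}$ is the colimit of $\mathcal P_{/\Psi}\to\mathcal C$. See [HTT, §5.5.8] and [SAG, §C.1.5]. This applies to $h\mathcal K_\mu\subset\mathcal F_\mu$.

Finally, in spectra, $\kappa$-small limits commute with $\kappa$-filtered colimits, and products distribute over filtered colimits. A tower whose maps vanish on homotopy groups has limit zero, by the Milnor sequence.

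## 3. Primes

Given $P\in\mathcal F$, call $Z\in\mathcal F$ *$P$-reduced* if $\hom(P\otimes M,Z)=0$ for all $M\in\mathcal F$. It suffices to test $M=hW$. The $P$-reduced objects form a thick subcategory.

**Proposition 3.1.** *Let $\nu$ be an infinite regular cardinal. There are an infinite $\nu$-directed poset $\Lambda$ and a decreasing family of nonempty subsets $A_F\subset\Lambda$, $F\in\Lambda$, with the following property. If*
$$P=\operatorname*{colim}_{F\in\Lambda}\langle A_F\rangle ,$$
*then $\bigoplus_\beta N_\beta\otimes\langle\Omega_\beta\rangle$ is $P$-reduced for all $\nu$-accessible objects $N_\beta$ and all sets $\Omega_\beta$.*

We call these data a *$\nu$-prime*. The sets $\Omega_\beta$ may be arbitrarily large, and this will be essential.

*Proof.* We will choose cardinals $\nu=\lambda_0<\lambda_1<\cdots$ with supremum $\lambda$. For a set $S$, let $\Lambda_S$ be the poset of its subsets of size $<\nu$. Put
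$$\Lambda=\Lambda_\lambda,\qquad A_F=\{G\in\Lambda:G\supset F\}.$$

*Choice of cardinals.* Given $\lambda_n$, take a set $S$ of that size and put $\kappa=|\Lambda_S|^+$. Let $\chi\ge\kappa$ bound the number of morphisms in a skeleton of the homotopy category of $\kappa$-compact objects of
$$\mathcal G_S=\mathrm{Fun}(\Lambda_S^{op},\mathrm{Sp}).$$
Set $\lambda_{n+1}=\chi^+$.

*Reduction.* The sum in the statement is a retract of $N\otimes\langle\Omega\rangle$, where $N=\bigoplus N_\beta$ and $\Omega$ contains all the $\Omega_\beta$. Fix a spectrum $W$, and define diagrams $Z_F=W[A_F]$ and $Z^\Omega=\prod_\Omega Z$. For $S\subset\lambda$, define an exact functor on $\mathcal G_S$ by
$$H_S(B)=\lim_{F\in\Lambda_S^{op}}N(B_F).$$
By (2.1), we must prove $H_\lambda(Z^\Omega)=0$.

*Claim.* If $S\subset S'\subset\lambda$ have sizes $\lambda_n$ and $\lambda_{n+1}$, then $H_{S'}(Z^\Omega)\to H_S(Z^\Omega)$ vanishes on homotopy groups.

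We have $Z=\bigoplus_{G\in\Lambda}Z^G$, where $Z^G_F=W$ if $F\subset G$ and $Z^G_F=0$ otherwise. For $\alpha\in\lambda$, let $e_\alpha$ be the projection onto the summands with $\alpha\in G$. The complementary summand vanishes at every $F$ containing $\alpha$. If $\alpha\in S'$, these $F$ are cofinal in $\Lambda_{S'}$. Hence any $c\in\pi_*H_S(Z^\Omega)$ that comes from $S'$ satisfies
$$(1-e_\alpha)c=0\qquad\text{for all }\alpha\in S'.$$

The functor $H_S$ preserves $\kappa$-filtered colimits. So $c=u_*c_0$ for some $u:B\to Z^\Omega$ in $\mathcal G_S$ with $B$ $\kappa$-compact, and some $c_0\in\pi_*H_S(B)$. For the same reason, each $(1-e_\alpha)u$ with $\alpha\in S'$ factors as
$$B\xrightarrow{v_\alpha}B_\alpha\xrightarrow{w_\alpha}Z^\Omega,$$
with $B_\alpha$ $\kappa$-compact and $(v_\alpha)_*c_0=0$. By the choice of $\lambda_{n+1}$, there is a subset $S''\subset S'$ of size at least $\kappa$ on which we may take $v_\alpha$ to be one fixed map $v:B\to B'$.

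Consider a component $u_r:B\to Z$ of $u$, where $r\in\Omega$. It factors through a sum of fewer than $\kappa$ of the $Z^G$. The union of these sets $G$ has size $<\kappa$, so it misses some $\alpha\in S''$. Then $u_r=(1-e_\alpha)u_r$ factors through $v$. Since this holds for every $r$, the map $u$ factors through $v$. Thus $c=0$, proving the claim.

Now let $S_0\subset S_1\subset\cdots$ be subsets of $\lambda$ with $|S_n|=\lambda_n$. By the claim, the limit of $N(Z_F^\Omega)$ over $\bigcup_n\Lambda_{S_n}$ is zero. As the sequence varies, these subposets form a directed family with union $\Lambda$. Therefore $H_\lambda(Z^\Omega)=0$. ∎

Each $P\otimes hW$ is $|\Lambda|^+$-compact. So the $P$-reduced objects are also closed under $|\Lambda|^+$-filtered colimits.

## 4. Natural operations are scalars

**Proposition 4.1.** *For every infinite $\mu$ there is $\mu'\ge\mu$ with the following property. For every spectrum $Y$ and every natural transformation $z:\mathrm{id}\to\mathrm{id}\odot Y$ on $\mathcal F_{\mu'}$, the restriction of $z$ to $\mathcal F_\mu$ is homotopic to $\mathrm{id}\odot\xi$ for some $\xi\in\pi_0Y$.*

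For finite $Y$ this follows from the Yoneda lemma. In general the difficulty is that $-\otimes Y$ does not commute with ends.

Choose a poset $Q$ and a localization $Q\to\mathcal K_\mu$. Let $V$ be the poset of finite nonempty chains in $Q$, and let $\Gamma$ be the simplicial complex of finite nonempty chains in $V$. We obtain a localization
$$D:\Gamma^{op}\xrightarrow{\min}V\xrightarrow{\max}Q\to\mathcal K_\mu .$$

Give a vertex $v\in V$ the *colour* $|v|-1$. The vertices of any face have distinct colours. Taking sets of colours defines $p:\Gamma\to L$, where $L$ is the poset of finite nonempty subsets of $\mathbb N$. Let $L_k$ consist of the nonempty subsets of $\{0,\dots,k\}$, and put $\Gamma_k=p^{-1}L_k$. We write $\hom_{\Gamma_k}$ for maps of presheaves on $\Gamma_k$.

**Lemma 4.2.** *The identity of $D$ induces an equivalence $Y\to\lim_k\big(\hom_{\Gamma_k}(D,D)\otimes Y\big)$.*

*Proof.* Write $D$ also for the diagram on $Q$. By (F3), $\Gamma_k^{op}\to\mathrm{sk}_kQ$ is a localization, so
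$$H_k:=\hom_{\Gamma_k}(D,D)\simeq\hom_{\mathrm{sk}_kQ}(D,D).$$
By (F2), $H_k$ is a finite extension of spectra $\Sigma^{-r}\prod_i\mathbb S[\Omega_i]$ with $r\le k$. So $C_k=\mathrm{cofib}(\mathbb S\to H_k)$ is $(-k)$-connective.

Since $H\mathbb Z$ has finite type, smashing with it commutes with products of connective spectra. Hence
$$H\mathbb Z\otimes H_k\simeq\hom_{\mathrm{sk}_kQ}(D,H\mathbb Z\otimes D).$$
The $r$th layer of this tower is concentrated in degree $-r$. Its limit is the spectrum of transformations $W\to H\mathbb Z\otimes W$ on $\mathcal K_\mu$, which is $H\mathbb Z$ by (F4) and the Yoneda lemma. So $C_k$ has no homology above degree $-k$.

Thus $C_k$ is a Moore spectrum, the cofibre of a map between sums of $(-k)$-spheres. If $Y$ is $j$-truncated, then $C_k\otimes Y$ is $(j-k+1)$-truncated, and so $\lim_kC_k\otimes Y=0$. For general $Y$, we have $C_k\otimes Y=\lim_jC_k\otimes\tau_{\le j}Y$ because $C_k$ is bounded below. Interchanging limits finishes the proof. ∎

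We recall a free set theorem of Erdős and Hajnal with its short proof; see [EHMR].

**Lemma 4.3.** *Let $\kappa$ be infinite, $m\ge1$ finite, and $|\Omega|>\beth_m(\kappa)$. Suppose $b$ assigns to each $m$-element subset of $\Omega$ a subset of size at most $\kappa$. Then some $H\subset\Omega$ of size $\kappa^+$ satisfies $b(x)\cap H\subset x$ for every $m$-element $x\subset H$.*

*Proof.* Well-order $\Omega$ and choose an injection of each $b(x)$ into $\kappa$. Consider $y=\{y_0<\dots<y_m\}$. If some $y_j$ lies in $b(y\setminus\{y_j\})$, label $y$ by one such $j$ together with the index of $y_j$ in that set. Otherwise label $y$ "free".

The Erdős–Rado theorem $\beth_m(\kappa)^+\to(\kappa^+)^{m+1}_\kappa$ gives a homogeneous $H$. Two sets differing only in their $j$th element cannot have the same label $(j,\gamma)$. So the label on $H$ is "free". ∎

Put
$$\lambda_0=\mu+|V|,\qquad\lambda_{n+1}=\beth_\omega(\lambda_n),\qquad\mu'=\sup\lambda_n.$$
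Let $\mathsf T_n$ be the category of families $t=(t_v)_{v\in V}$ of sets of size at most $\lambda_n$, and let $\mathsf T=\bigcup_n\mathsf T_n$. Write
$$t_\sigma=\prod_{v\in\sigma}t_v,\qquad D^t_\sigma=D_\sigma[t_\sigma].$$

**Lemma 4.4.** *Let $(\sigma_i)_{i\in I}$ be faces of size at most $m<\infty$, with $|I|\le\lambda_0$. For each $i$, let $R_i$ be a set of faces not contained in $\sigma_i$. Then $\int_{\mathsf T}M=0$, where*
$$M(t,t')=\Big(\prod_{i\in I}\hom\Big(D^t_{\sigma_i},\bigoplus_{\rho\in R_i}D^{t'}_\rho\Big)\Big)\otimes Y .$$

*Proof.* It suffices to show that every $y\in\pi_*\int_{\mathsf T_{n+1}}M$ has restriction $y_0=0$ on $\mathsf T_n$. Put $\kappa=2^{\lambda_n}$ and $\Omega=\lambda_{n+1}$. Pull $y$ back along $t\mapsto t\times\Omega=(t_v\times\Omega)_v$ to obtain
$$\tilde y\in\pi_*\int_{t\in\mathsf T_n}M(t\times\Omega,t\times\Omega).$$

Each $s\in\Omega^V$ gives a natural inclusion $j_s:t\to t\times\Omega$. The induced map $M(t,t')\to M(t,t'\times\Omega)$ has a natural retraction $r_s$, which projects $D_\rho^{t'}[\Omega^\rho]$ onto the summand indexed by $s|_\rho$. By (F1), $(j_s)_*y_0=j_s^*\tilde y$. Therefore
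$$y_0=r_sj_s^*\tilde y\qquad\text{for every }s.\tag{4.1}$$

Let $b$ range over functions assigning a subset $b(i,\zeta)\subset\Omega$ of size at most $\kappa$ to each $i\in I$ and $\zeta\in\Omega^{\sigma_i}$. For $t\in\mathsf T_n$ the spectra $D^t_{\sigma_i}$ are $\kappa^+$-compact. So on $\mathsf T_n$, the bifunctor $M(t\times\Omega,t'\times\Omega)$ is the $\kappa^+$-filtered colimit of the bifunctors
$$M_b(t,t')=\Big(\prod_{i}\prod_{\zeta\in\Omega^{\sigma_i}}\hom\Big(D^t_{\sigma_i},\bigoplus_{\rho\in R_i}D^{t'}_\rho[b(i,\zeta)^\rho]\Big)\Big)\otimes Y.$$
A skeleton of $\mathsf T_n$ has at most $\kappa$ morphisms. Hence $\tilde y$ comes from $\int_{\mathsf T_n}M_b$ for some $b$.

Apply Lemma 4.3 to $x\mapsto\bigcup\{b(i,\zeta):\zeta(\sigma_i)\subset x\}$, and choose an injection $s:V\to H$. If $v\notin\sigma_i$, some $m$-element subset of $H$ contains $s(\sigma_i)$ but not $s(v)$. Thus $s(v)\notin b(i,s|_{\sigma_i})$.

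Every $\rho\in R_i$ has a vertex outside $\sigma_i$, so $s|_\rho\notin b(i,s|_{\sigma_i})^\rho$. Consequently $r_sj_s^*$ is zero on $M_b$ as a map of bifunctors. By (4.1), $y_0=0$. ∎

*Proof of Proposition 4.1.* For $F,G:J\to\mathrm{Sp}$, put
$$\mathsf N_J(F,G)=\int_J\big(\hom(F-,G-)\otimes Y\big).$$
By (2.1), this is $\hom_{J^{op}}(hG,hF\odot Y)$. So $z$ gives a class $z_F\in\pi_0\mathsf N_J(F,F)$ for every $F:J\to\mathcal K_{\mu'}$. By (F3) and (F4), it suffices to prove that $z_D$ comes from $\pi_0Y$.

Let $J=\mathsf T\times\Gamma^{op}$ and $\tilde D(t,\sigma)=D_\sigma^t$. Each face $\sigma$ has exactly one subface with any prescribed nonempty subset of its colours. So the left Kan extension of $\tilde D$ along $p:J\to\mathsf T\times L^{op}$ is computed fibrewise:
$$B(t,l)=\bigoplus_{p\sigma=l}D_\sigma^t.$$
Both $\tilde D$ and $B$ take values in $\mathcal K_{\mu'}$. The unit $\eta:\tilde D\to p^*B$ has cofibre
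$$C(t,\tau)=\bigoplus_{p\rho=p\tau,\ \rho\ne\tau}D^t_\rho .$$
If $\tau\subset\sigma$, none of the faces $\rho$ in this sum is contained in $\sigma$.

For $G:J\to\mathrm{Sp}$, define the exact functors
$$\mathsf U(G)=\lim_k\int_{t\in\mathsf T}\big(\hom_{\Gamma_k}(D^t,G(t,-))\otimes Y\big),\qquad \mathsf N(G)=\mathsf N_J(\tilde D,G).$$
Moving $\otimes Y$ inside the end over $\Gamma_k$ gives a natural map $\alpha:\mathsf U\to\mathsf N$.

Both functors vanish on $C$. For $\mathsf U(C)$, filter $\hom_{\Gamma_k}$ by (F2). The filtration is finite, and Lemma 4.4 applies to each layer, with $I$ the set of chains of a given length in $\Gamma_k$. For $\mathsf N(C)$, write it as the limit over $\tau\subset\sigma$ of
$$\int_{t\in\mathsf T}\big(\hom(D^t_\sigma,C(t,\tau))\otimes Y\big),$$
and apply Lemma 4.4 with $|I|=1$. Thus $\eta$ induces equivalences on both $\mathsf U$ and $\mathsf N$.

Since each $L_k$ is a *finite* poset,
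$$\mathsf N_{\mathsf T\times L^{op}}(B,B)\simeq\lim_k\int_{t\in\mathsf T}\big(\hom_{L_k}(B(t,-),B(t,-))\otimes Y\big).$$
Hence the map $\eta^*p^*$ from this spectrum to $\mathsf N(p^*B)$ factors through $\alpha$. By (F1), $\eta^*p^*z_B=\eta_*z_{\tilde D}$. It follows that $z_{\tilde D}$ comes from $\pi_0\mathsf U(\tilde D)$.

Restrict to the family $t$ of one-point sets. Then $z_D$ comes from $\lim_k(\hom_{\Gamma_k}(D,D)\otimes Y)$, and hence from $Y$ by Lemma 4.2. ∎

## 5. Encoding a diagram in one object

Fix any set $V$, an infinite cardinal $\mu$, and a regular cardinal $\kappa>\mu+|V|$. Let $\mathsf S$ be the poset of all finite subsets of $V$, including $\emptyset$.

Well-order $V$. Recursively choose, for each $v$, a $\nu_v$-prime $(\Lambda_v,(A_{v,F})_F,P_v)$ with
$$\nu_v\ge\kappa,\qquad \nu_v>|\Lambda_w|\quad\text{for all }w<v.$$

For a family of sets $t=(t_v)$ and a presheaf $X:\mathsf S^{op}\to\mathcal F_\mu$, form the coend
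$$\Theta_tX=\int^{\sigma\in\mathsf S}\langle t_\sigma\rangle\otimes X_\sigma .$$
It is a colimit of the objects $\langle t_\tau\rangle\otimes X_\sigma$ for $\tau\subset\sigma$, and it is contravariant in $t$. For the family $*$ of one-point sets, $\Theta_*X=X_\emptyset$.

For $F\in\prod_v\Lambda_v$, put $A(F)=(A_{v,F_v})_v$. Define
$$\Theta X=\operatorname*{colim}_F\Theta_{A(F)}X=\int^\sigma P_\sigma\otimes X_\sigma,\qquad P_\sigma=\bigotimes_{v\in\sigma}P_v .$$
The colimit over $F$ is $\kappa$-filtered. The functor $\Theta$ preserves colimits, and the maps $A(F)\to *$ give a natural map $\iota:X_\emptyset\to\Theta X$.

**Lemma 5.1.** *Let $X,X':\mathsf S^{op}\to\mathcal F_\mu$.*

1. *The map $\iota$ is a $\kappa$-filtered colimit of split inclusions $X_\emptyset\to\Theta_{A(F)}X$, each with complement of the form $\bigoplus_{\rho\ne\emptyset}\langle\Omega_\rho\rangle\otimes X_\rho$.*
2. *If $X_\sigma=0$ whenever $v\in\sigma$, then $\Theta X$ is $P_v$-reduced.*
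3. *Suppose every $X_\sigma$ is $\kappa$-compact. If $f:\Theta X\to\Theta X'$ and $f_0:X_\emptyset\to X'_\emptyset$ satisfy $f\iota\simeq\iota f_0$, then $f_0$ is the $\emptyset$-component of a map of presheaves $X\to X'$.*

*Proof.* We first record a splitting. Let $V=V'\sqcup V''$. Choose a base point in $t_w$ for each $w\in V''$, with complement $t_w^\circ$. For finite $\rho\subset V''$, put $\omega_\rho(\sigma)=\langle t_{\sigma\cap V'}\rangle$ if $\rho\subset\sigma$, and $\omega_\rho(\sigma)=0$ otherwise.

The partially defined projections $t_\sigma\to t^\circ_\rho\times t_{\sigma\cap V'}$ induce a map
$$\bigoplus_\rho\langle t_\rho^\circ\rangle\otimes\omega_\rho(\sigma)\to\langle t_\sigma\rangle,$$
natural in $\sigma$ and in $t|_{V'}$. It is an equivalence, since it arises by multiplying out the equivalences $(\text{fold},\text{projection}):\mathbb S[t_w]\to\mathbb S\oplus\mathbb S[t_w^\circ]$. Hence
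$$\Theta_tX\simeq\bigoplus_{\rho}\langle t_\rho^\circ\rangle\otimes\int^\sigma\omega_\rho(\sigma)\otimes X_\sigma .\tag{5.1}$$

(1) Take $V'=\emptyset$. The coend in (5.1) is then $X_\rho$.

(2) The terms $\langle t_\tau\rangle\otimes X_\sigma$ with $v\in\tau\subset\sigma$ vanish, so we may replace $t_v$ by a point. Take $V''=\{w:w>v\}$.

Fix the coordinates $F_w$ for $w>v$, and take the colimit of (5.1) over the other coordinates. The result has the form $\bigoplus_\rho\langle t^\circ_\rho\rangle\otimes N_\rho$. Each $N_\rho$ is a colimit of objects $\langle\Omega\rangle\otimes X_\sigma$ with $|\Omega|<\nu_v$, so it is $\nu_v$-accessible. By Proposition 3.1, the sum is $P_v$-reduced.

The remaining colimit, over $\prod_{w>v}\Lambda_w$, is $|\Lambda_v|^+$-filtered. So $\Theta X$ is $P_v$-reduced.

(3) Define a presheaf $\hat X$ by
$$\hat X_\tau=\Theta(\sigma\mapsto X'_{\sigma\cup\tau}),$$
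so that $\hat X_\emptyset=\Theta X'$. By (2), the cofibre of $\hat X_{\tau\cup\{v\}}\to\hat X_\tau$ is $P_v$-reduced. Removing the vertices of $\tau$ one at a time shows that the left arrow below is an equivalence:
$$\hom(P_\tau\otimes X_\sigma,\hat X_\emptyset)\xleftarrow{\ \simeq\ }\hom(P_\tau\otimes X_\sigma,\hat X_\tau)\longrightarrow\hom(X_\sigma,\hat X_\tau).$$
The right arrow is restriction along $\mathbf 1\to P_\tau$. Both arrows are natural in $\sigma$ and $\tau$. Taking ends gives
$$\hom(\Theta X,\Theta X')\to\hom_{\mathsf S^{op}}(X,\hat X).$$
The image $g$ of $f$ has $g_\emptyset\simeq f\iota\simeq\iota f_0$.

Define $\hat X^F$ like $\hat X$, using $\Theta_{A(F)}$ in place of $\Theta$. Then $\hat X$ is the $\kappa$-filtered colimit of the $\hat X^F$. The presheaf $X$ is $\kappa$-compact, because its values are and $\mathsf S$ is $\kappa$-small. So $g$ lifts to some $g^F:X\to\hat X^F$. After enlarging $F$, we may assume that $g^F_\emptyset$ is homotopic to $f_0$ followed by $X'_\emptyset\to\hat X^F_\emptyset$.

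A choice of points $*\to A(F)$ gives a retraction of presheaves $\hat X^F\to X'$. Its composite with $g^F$ is the required map. ∎

## 6. Proof of Theorem B

A compactly generated stable $\mathcal C$ is the category of exact functors $(\mathcal C^\omega)^{op}\to\mathrm{Sp}$. These are closed under colimits among all functors. It therefore suffices to embed
$$\mathcal D=\mathrm{Fun}(\mathcal A^{op},\mathrm{Sp})$$
for a small ∞-category $\mathcal A$. We write $a$ also for the generator $\Sigma^\infty_+\mathrm{Map}(-,a)$ of $\mathcal D$, so that $\hom(a,x)=x(a)$.

Let $\mathcal E_\mu\simeq\mathrm{Fun}(\mathcal A,\mathcal F_\mu)$ be the category of colimit-preserving functors $\mathcal D\to\mathcal F_\mu$. For $x\in\mathcal D$, the evaluation functor $\mathrm{ev}_x$ preserves colimits. For $a\in\mathcal A$, the functor $\mathrm{ev}_a$ has the left adjoint
$$(L_aN)(x)=N\odot x(a).$$

Let $\mathcal P_\mu$ consist of the finite sums of objects $L_a\langle\Omega\rangle$ with $|\Omega|\le\mu$. These are compact generators, and
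$$\hom(L_a\langle\Omega\rangle,L_b\langle\Omega'\rangle)=\hom(\mathbb S[\Omega'],\mathbb S[\Omega])\otimes\Sigma^\infty_+\mathrm{Map}(b,a)$$
is connective. So (F4) applies. Call a functor $\mathcal D\to\mathcal F$ *cellular* if it lies in $(\mathcal E_\mu)_{\ge0}$ for some $\mu$.

**Lemma 6.1.** *Let $\Psi$ be cellular. There are a cardinal $\mu'$, a simplicial complex $\Gamma$, and a diagram $X:\Gamma^{op}\to\mathcal P_{\mu'}$ with colimit $\Psi$ and the following property. For all $a\in\mathcal A$ and $x\in\mathcal D$, every map of diagrams $X(a)\to X(x)$ has colimit homotopic to $\Psi(\xi)$ for some $\xi:a\to x$.*

*Proof.* Let $\Psi\in(\mathcal E_\mu)_{\ge0}$, take $\mu'$ from Proposition 4.1, and put $\mathcal P=\mathcal P_{\mu'}$. By (F3), it suffices to prove the stated property for the canonical diagram $u:\mathcal P_{/\Psi}\to\mathcal P$, whose colimit is $\Psi$.

Let $G=\mathrm{ev}_a$ and $G'=\mathrm{ev}_x$. For $B\in\mathcal P$, the comma category of $u$ over $B$ is $\mathcal P_{/\Psi\oplus B}$. So the left Kan extension of $Gu$ along $u$ is
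$$B\mapsto G(\Psi)\oplus G(B).$$
The constant summand has zero mapping spectrum to $G'$, because $\mathcal P$ has initial object $0$ and $G'(0)=0$. Thus every transformation $Gu\to G'u$ comes from one on $\mathcal P$. By (F4), it extends to $g:G\to G'$ on $\mathcal E_{\mu'}$. The induced map on colimits is $g_\Psi$.

Under the adjunction $L_a\dashv\mathrm{ev}_a$, the transformation $g$ corresponds to
$$z:\mathrm{id}\to\mathrm{ev}_xL_a=\mathrm{id}\odot x(a)$$
on $\mathcal F_{\mu'}$. Explicitly, $g_\Psi$ is the composite
$$\Psi(a)\xrightarrow{z}\Psi(a)\odot x(a)\to\Psi(x),$$
whose second map is the counit. Since $\Psi(a)\in\mathcal F_\mu$, Proposition 4.1 shows that the first map is $\mathrm{id}\odot\xi$ for some $\xi\in\pi_0x(a)$. Hence $g_\Psi\simeq\Psi(\xi)$. ∎

### The construction

We construct cellular functors $\Phi_0\to\Phi_1\to\cdots$, beginning with $\Phi_0=\bigoplus_aL_a\mathbf 1$.

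Given $\Phi_n$, Lemma 6.1 provides a diagram $X^n$ in some $\mathcal P_{\mu_n}$, indexed by a simplicial complex with vertex set $V_n$. Left Kan extend $X^n$ to a presheaf on all finite subsets of $V_n$. Its value at $\emptyset$ is $\Phi_n$, and its value at a nonempty non-face is $0$.

Choose a regular cardinal $\kappa_n$ such that:

- $\kappa_n>\mu_n+|V_n|$;
- $\kappa_n$ exceeds all earlier $\kappa_m$, and the size of every poset $\Lambda_v$ used at an earlier stage;
- every $X^n_\sigma(a)$, for $a\in\mathcal A$, is $\kappa_n$-compact.

Let $\Theta^n$ be the functor of §5 for $(V_n,\mu_n,\kappa_n)$, and define
$$\Phi_{n+1}(x)=\Theta^n(X^n(x)).$$
The map $\Phi_n\to\Phi_{n+1}$ is $\iota$. The new functor is cellular because $\langle\Omega\rangle\otimes L_a\langle\Omega'\rangle=L_a\langle\Omega\times\Omega'\rangle$.

Put $\Phi=\Phi_\infty=\operatorname{colim}_n\Phi_n$. This functor preserves colimits. To prove that it is fully faithful, fix $a\in\mathcal A$ and $x\in\mathcal D$.

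**Step 1.** *For $1\le n\le m\le\infty$, the map $\hom(\Phi_na,\Phi_nx)\to\hom(\Phi_na,\Phi_mx)$ is an equivalence.*

The presheaf $X^{n-1}$ is left Kan extended from nonempty faces, so the coend defining $\Phi_na$ can be computed over those faces. Hence $\Phi_na$ is a colimit of objects $P_v\otimes M$, with $P_v$ a prime from stage $n-1$. It suffices to show that
$$Z_m=\mathrm{cofib}(\Phi_nx\to\Phi_mx)$$
is $P_v$-reduced for each such prime.

Call an object *basic* if it is a retract of $\langle\Omega\rangle\odot Y$ for some set $\Omega$ and spectrum $Y$. Basic objects are closed under sums and under tensoring with any $\langle\Omega\rangle$. They are $P_v$-reduced by Proposition 3.1, since $\mathbf 1\odot Y$ is $\omega$-accessible.

Call $Z$ *locally basic* if every map to $Z$ from a $\kappa_n$-compact object factors through a basic object. Such a $Z$ is $P_v$-reduced, because all shifts of $P_v\otimes hW$ are $\kappa_n$-compact.

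Locally basic objects are clearly closed under $\kappa_n$-filtered colimits. They are also closed under sums. Indeed, write each summand as a $\kappa_n$-filtered colimit of $\kappa_n$-compact objects. A map from a $\kappa_n$-compact object to the sum factors through a sum of such approximations, and hence through a sum of basic objects.

For $\rho\neq\emptyset$, the object $X^m_\rho(x)$ is basic. By Lemma 5.1(1), $Z_{m+1}$ is therefore a $\kappa_n$-filtered colimit of objects $Z_m\oplus(\text{basic})$. Starting from $Z_n=0$, we see that $Z_m$ is locally basic for every finite $m\ge n$. So is $\bigoplus_{n\le m<\infty}Z_m$. Finally, $Z_\infty$ is the cofibre of a self-map of this sum, so it too is $P_v$-reduced.

**Step 2.** *For $n\ge1$, every map $\Phi_{n+1}a\to\Phi x$ restricts on $\Phi_na$ to the map induced by some $\xi:a\to x$.*

By Step 1, the map lifts to $f:\Phi_{n+1}a\to\Phi_{n+1}x$. Again by Step 1, $f\iota\simeq\iota f_0$ for some $f_0:\Phi_na\to\Phi_nx$. Lemma 5.1(3) extends $f_0$ to a map of presheaves $X^n(a)\to X^n(x)$. For both presheaves, the value at $\emptyset$ is the colimit over the faces. Lemma 6.1 now gives $f_0\simeq\Phi_n(\xi)$.

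**Step 3.** *The map $\pi_*\hom(a,x)\to\pi_*\hom(\Phi_na,\Phi x)$ is injective.*

Restrict along $\mathbf 1\to(L_a\mathbf 1)(a)\to\Phi_na$. The resulting homomorphism is obtained by applying $\pi_*\hom(\mathbf 1,-)$ to
$$\mathbf 1\odot x(a)\to\Phi_0x\to\Phi x.$$
The first map is a split inclusion, and each $\Phi_mx\to\Phi_{m+1}x$ is a filtered colimit of split inclusions. Since $\mathbf 1$ is compact, the homomorphism is injective.

**Conclusion.** Consider the tower of cofibres of the maps $\hom(a,x)\to\hom(\Phi_na,\Phi x)$, for $n\ge1$. By Steps 2 and 3, applied to all shifts of $x$, its transition maps vanish on homotopy groups. Its limit is therefore zero, and
$$\hom(a,x)\xrightarrow{\ \simeq\ }\lim_n\hom(\Phi_na,\Phi x)=\hom(\Phi a,\Phi x).$$
The objects $a$ generate $\mathcal D$, and $\Phi$ preserves colimits. So $\Phi$ is fully faithful. This proves Theorem B. ∎

## 7. Proof of Theorem A

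We need two general lemmas, which use standard methods. The first is a stable form of Bousfield–Friedlander localization; compare the appendix of [BC].

**Lemma 7.1.** *Let $\mathcal N$ be a proper simplicial stable model category. Let $\mathcal L\subset\mathcal N_\infty$ be a stable full subcategory with a reflection $\ell$. Then the cofibrations of $\mathcal N$ and the $\ell$-equivalences form a proper simplicial model structure with underlying ∞-category $\mathcal L$.*

*Proof.* Take fibres and cofibres in $\mathcal N_\infty$. Define the new fibrations to be the old fibrations with fibre in $\mathcal L$. Such a map is an $\ell$-equivalence exactly when its fibre is zero. So the acyclic fibrations are unchanged. The retract and two-out-of-three axioms are clear, and one lifting axiom and one factorization axiom remain.

For lifting, let $i$ be a cofibration and an $\ell$-equivalence, and let $q$ be a new fibration. By properness [Hi, Proposition 13.2.1], we may assume that $i$ is a map of cofibrant objects and $q$ a map of fibrant objects. Since $\hom(\mathrm{cofib}\,i,\mathrm{fib}\,q)=0$, the pullback corner map of simplicial mapping spaces is an acyclic Kan fibration. Hence lifts exist.

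For factorization, first let $f:X\to Y$ have cofibrant source and fibrant target. Let $K$ be the fibre of $\mathrm{fib}f\to\ell(\mathrm{fib}f)$, and let $Z$ be the cofibre of $K\to X$. Then $f$ factors up to homotopy as an $\ell$-equivalence $X\to Z$ followed by a map with fibre $\ell(\mathrm{fib}f)$. Represent the second map by a fibration, and use homotopy lifting to make the factorization strict. Factoring the first map as a cofibration followed by an acyclic fibration gives what we need.

For general $f$, apply this to $X'\to X\to Y\to Y'$, where $X'$ is a cofibrant replacement and $Y'$ a fibrant replacement. Push out along $X'\to X$, replace the resulting map to $Y'$ by a fibration, and pull back along $Y\to Y'$. By properness, these operations do not change the factorization in $\mathcal N_\infty$. Finish by factoring the first map as before.

Pushouts along cofibrations and pullbacks along fibrations are bicartesian in $\mathcal N_\infty$, so the new structure is proper. The pushout product of a cofibration $i$ with $\partial\Delta^n\to\Delta^n$ has cofibre $\Sigma^n\mathrm{cofib}\,i$, so the structure is simplicial. Inverting the $\ell$-equivalences gives $\mathcal L$. ∎

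**Lemma 7.2.** *Let $\mathcal M$ be a combinatorial model category and $\mathcal N$ a simplicial model category, with $\mathcal M_\infty\simeq\mathcal N_\infty$. Then there are left Quillen equivalences $\mathcal M\leftarrow\mathcal U\to\mathcal N$.*

*Proof.* Dugger [D] provides a left Quillen equivalence $\mathcal U\to\mathcal M$, where $\mathcal U$ is a left Bousfield localization of the projective model category of simplicial presheaves on a small category $C$.

Every diagram $C\to\mathcal N_\infty$ is represented by a strict diagram of cofibrant objects, by the dual of [Ci, Theorem 7.9.8]. Let $\gamma$ represent $C\to\mathcal U_\infty\simeq\mathcal N_\infty$. Then $-\otimes_C\gamma$ is left Quillen on simplicial presheaves.

Its derived functor preserves colimits, and so is determined by its restriction to $C$. It is therefore the localization functor to $\mathcal U_\infty$ followed by the given equivalence. Consequently $-\otimes_C\gamma$ descends to a left Quillen functor on $\mathcal U$, and this is a Quillen equivalence. ∎

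By [BHH], the strict model structure on pro-Sp presents $\mathcal F^{op}$. For $E\in\mathcal F$, the localizing subcategory $\mathrm{Loc}(E)$ is presentable. Its inclusion in $\mathcal F$ therefore has a right adjoint, whose kernel consists of the $Z$ with $\hom_{\mathcal F}(E,Z)=0$. In $\mathcal F^{op}$ this is a reflection that inverts exactly the $E^*$-isomorphisms. Lemma 7.1 thus constructs $\text{pro-Sp}_E$ and gives
$$(\text{pro-Sp}_E)_\infty^{op}\simeq\mathrm{Loc}(E).\tag{7.1}$$

**The criterion in (2).** Suppose $\mathcal M_\infty$ embeds in a compactly generated stable category by a fully faithful colimit-preserving functor. By Theorem B, it embeds in the same way in $\mathcal F$. Let $E$ be the image of the sum of a set of generators. Then $\mathcal M_\infty\simeq\mathrm{Loc}(E)$. Equation (7.1) and Lemma 7.2 give the required Quillen equivalences.

Conversely, $\mathrm{Loc}(E)$ is a localizing subcategory of $\mathrm{Ind}(\mathcal B^{op})$ for some small stable $\mathcal B\subset\mathrm{Sp}$. So (7.1) shows that the condition is necessary.

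**Part (1).** Compact generation of $\mathcal M_\infty$ is detected on its homotopy category [HA, §1.4.4]. A dualizable stable category admits a fully faithful colimit-preserving functor to a compactly generated one [SAG, §D.7.3; Ef, §1]. So the criterion applies in both cases.

**Part (3).** Every presentable stable ∞-category is an exact reflective localization of some $\mathrm{Fun}(\mathcal A^{op},\mathrm{Sp})$ [HA, Proposition 1.4.4.9]. By Theorem B, the latter is equivalent to some $\mathrm{Loc}(E)$. Apply Lemma 7.1 to $(\text{pro-Sp}_E)^{op}$. This gives a proper simplicial left Bousfield localization with underlying ∞-category $\mathcal M_\infty$. Now apply Lemma 7.2 and pass to opposites.

**The condition in (2) can fail.** Let $P$ be an $\omega$-prime with index poset $\Lambda$, and put $\mu=|\Lambda|$. Let $\mathcal I\subset\mathcal F_\mu$ be the localizing subcategory generated by the objects $P\otimes\langle\Omega\rangle$ with $|\Omega|\le\mu$. The presentable stable category $\mathcal Q=\mathcal F_\mu/\mathcal I$ is nonzero, since $\mathbf 1$ is right orthogonal to $\mathcal I$ by Proposition 3.1.

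Let $G:\mathcal F_\mu\to\mathrm{Sp}$ preserve colimits and vanish on $\mathcal I$. For $|\Omega|\le\mu$, the map
$$G\langle\Omega\rangle\to G(P\otimes\langle\Omega\rangle)=0$$
is a filtered colimit of split inclusions, because the sets $A_F$ are nonempty. It is therefore injective on homotopy groups, and so $G=0$.

Thus $\mathcal Q$ has no nonzero colimit-preserving functor to spectra. On a compactly generated stable category, such functors detect nonzero objects. Hence $\mathcal Q$ fails the condition in (2), and we may take $\mathcal M$ to be any pointed combinatorial model for $\mathcal Q$. This completes the proof of Theorem A. ∎
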